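\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The Vacuum Einstein Equations in Weighted Sobolev Spaces:
Well-Posedness by Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}
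\maketitle

\begin{abstract}
Karp showed that, for asymptotically flat data, the constraint and the
evolution parts of the vacuum Einstein equations can be solved in the same
weighted Sobolev spaces $H_{s+1,\delta}\times H_{s,\delta+1}$, $s>\frac32$.
We give a short proof which uses no weighted energy estimate. The weighted
norm of the data is a sum of ordinary Sobolev norms of rescaled dyadic
pieces, and the equations are invariant under this rescaling. We evolve each
piece in the ordinary Sobolev spaces and join the solutions by finite speed
of propagation. We also correct two points in the original statement.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the vacuum Einstein equations
\begin{equation}\label{eq:vac}
 \mathbf{R}_{\alpha\beta}(\g)=0
\end{equation}
on $[0,T]\times\R^3$. A Riemannian metric $\h$ and a symmetric tensor $\K$
on $\R^3$ prescribe the initial values
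\begin{equation}\label{eq:data}
 \g_{00}=-1,\quad \g_{0a}=0,\quad \g_{ab}=\h_{ab},\quad
 \pa_t\g_{ab}=-2\K_{ab}\qquad(t=0).
\end{equation}
They are subject to the \emph{constraint equations}
\begin{equation}\label{eq:con}
 R(\h)-|\K|_\h^2+(\tr_\h\K)^2=0,\qquad \dv_\h\K-d\tr_\h\K=0 .
\end{equation}
Put $F_\beta=\g^{\mu\nu}(\pa_\mu\g_{\nu\beta}-\frac12\pa_\beta\g_{\mu\nu})$.
The Ricci tensor has the form
\begin{equation}\label{eq:ric}
 2\mathbf{R}_{\alpha\beta}=-\g^{\mu\nu}\pa_\mu\pa_\nu\g_{\alpha\beta}
 +Q_{\alpha\beta}(\g,\pa\g)+\pa_\alpha F_\beta+\pa_\beta F_\alpha,
\end{equation}
where $Q$ is a quadratic form in $\pa\g$ whose coefficients are smooth in
$\g$. In the \emph{harmonic gauge} $F=0$, equations (\ref{eq:vac}) therefore
become the \emph{reduced Einstein equations}
\begin{equation}\label{eq:red}
 \g^{\mu\nu}\pa_\mu\pa_\nu\g_{\alpha\beta}=Q_{\alpha\beta}(\g,\pa\g).
\end{equation}
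The requirement $F=0$ at $t=0$ is equivalent to
\begin{equation}\label{eq:data2}
 \pa_t\g_{00}=2\tr_\h\K,\qquad
 \pa_t\g_{0c}=\h^{ab}\left(\pa_a\h_{bc}-\tfrac12\pa_c\h_{ab}\right)
 \qquad(t=0),
\end{equation}
which completes the data. We write $\e$ and $\m$ for the Euclidean and the
Minkowski metric.

\subsection{Existence for the evolution equations}

Local existence goes back to Choquet-Bruhat \cite{CB}. In the Sobolev spaces
$H^s=H^s(\R^3)$, Hughes, Kato and Marsden \cite{HKM} obtained the following.

\begin{thmA}
Let $s>\frac32$. If the data satisfy
$(\g(0)-\m,\pa_t\g(0))\in H^{s+1}\times H^s$, then for some $T>0$ the system
(\ref{eq:red}) has a unique solution with
$(\g-\m,\pa_t\g)\in C([0,T],H^{s+1}\times H^s)$.
\end{thmA}

A metric of nonzero mass has a $1/|x|$ tail, which is not square integrable,
so Theorem A does not apply to it. Christodoulou and O'Murchadha \cite{COM}
solved the evolution problem in weighted spaces of integer order and higher
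regularity. Karp \cite{Karp} reached $s>\frac32$ by rebuilding the hyperbolic
theory inside weighted spaces of fractional order. He passes to a first order
symmetric system, introduces an inner product adapted to it, estimates the
commutators between overlapping dyadic shells, and runs an iteration in the
weighted norms. The later work \cite{BK1} on perfect fluids rests on the same
energy estimates.

\subsection{Solutions of the constraint equations}

The spaces in question are due to Triebel \cite{Tr}. We write
$u_\epsilon(x)=u(\epsilon x)$.

\begin{defn}[$H_{s,\delta}$ spaces]
Fix $\psi_j\in C_0^\infty(\R^3)$, $j\ge0$, with $0\le\psi_j\le1$ and
$|\pa^\alpha\psi_j|\le C_\alpha2^{-j|\alpha|}$. For $j\geq1$ let $\psi_j$
equal $1$ on $\{2^{j-3}\le|x|\le2^{j+2}\}$ and vanish outside
$\{2^{j-4}\le|x|\le2^{j+3}\}$. Let $\psi_0$ equal $1$ on $\{|x|\le4\}$ and
vanish outside $\{|x|\le8\}$. Then $H_{s,\delta}$ is defined by the norm
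\begin{equation}\label{eq:norm}
 \|u\|_{H_{s,\delta}}^2=\sum_{j\ge0}2^{(3+2\delta)j}
 \|(\psi_ju)_{2^j}\|_{H^s}^2 .
\end{equation}
We set $Z_{s,\delta}=H_{s+1,\delta}\times H_{s,\delta+1}$, with the Hilbert
product norm.
\end{defn}

\emph{Free data} are a Riemannian metric $\bar\h$ and a symmetric tensor
$\bar\K$. Let $\bar\K^\circ$ be the trace-free part of $\bar\K$, and let
$\mathbb{L}W$ be the trace-free part of the Lie derivative of $\bar\h$ along a
vector field $W$. As usual in the conformal method, $(\h,\K)$ is called
\emph{conformally equivalent} to the free data if
\begin{equation}\label{eq:conf}
 \h=\varphi^4\bar\h,\qquad \K=\varphi^{-2}S,\qquad
 S=\bar\K^\circ+\mathbb{L}W,
\end{equation}
with $\varphi>0$ and $\varphi-1,W\in H_{s+1,\delta}$. For such data the
constraints are equivalent to
\begin{equation}\label{eq:lich}
 \dv_{\bar\h}S=0,\qquad
 \mathcal{N}(\varphi):=-8\Delta_{\bar\h}\varphi+R(\bar\h)\varphi
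 -|S|_{\bar\h}^2\varphi^{-7}=0 .
\end{equation}
Their solvability is governed by the Yamabe invariant
\[
 \lambda(\bar\h)=\inf_{0\ne\zeta\in C_0^\infty}\|\zeta\|_{L^6}^{-2}
 \int\left(8|\nabla\zeta|_{\bar\h}^2+R(\bar\h)\zeta^2\right)dV_{\bar\h}.
\]
As in \cite{Karp}, we take the elliptic theory from Maxwell
\cite[\S\S4--6]{Max}. In his notation our $H_{s,\delta}$ is
$H^s_{-\delta-3/2}$.

\begin{thmB}
Let $s>\frac32$, $-\frac32<\delta<-\frac12$, and let $\bar\h$ be a Riemannian
metric with $\bar\h-\e\in H_{s+1,\delta}$.
\begin{itemize}
\item[\rm(a)] The operators $\dv_{\bar\h}\mathbb{L}$ and
$-\Delta_{\bar\h}+V$, where $0\le V\in H_{s-1,\delta+2}$, are isomorphisms
from $H_{s+1,\delta}$ onto $H_{s-1,\delta+2}$.
\item[\rm(b)] Let $S\in H_{s,\delta+1}$ be symmetric, trace-free and
divergence-free. Then $\mathcal{N}(\varphi)=0$ has a positive solution with
$\varphi-1\in H_{s+1,\delta}$ if and only if $\lambda(\bar\h)>0$.
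\end{itemize}
\end{thmB}

\subsection{The main result}

\begin{thm}[Main result]\label{thm:main}
Let $s>\frac32$ and $-\frac32<\delta<-\frac12$, and let $(\bar\h,\bar\K)$ be
free data with $(\bar\h-\e,\bar\K)\in Z_{s,\delta}$.
\begin{itemize}
\item[\rm(i)] Conformally equivalent data $(\h,\K)$ satisfying
(\ref{eq:con}) exist if and only if $\lambda(\bar\h)>0$. They are unique, and
$(\h-\e,\K)$ belongs to $Z_{s,\delta}$ and depends continuously on the free
data in this norm. With $C$ locally uniform in the free data,
\begin{equation}\label{eq:est1}
 \|(\h-\e,\K)\|_{Z_{s,\delta}}\le C\|(\bar\h-\e,\bar\K)\|_{Z_{s,\delta}}.
\end{equation}
\item[\rm(ii)] Let $(\h,\K)$ be these data, or any other solution of
(\ref{eq:con}) with $(\h-\e,\K)\in Z_{s,\delta}$. Then there are $T>0$ and a
Lorentzian metric $\g$ which solves (\ref{eq:vac}), has the data
(\ref{eq:data}), (\ref{eq:data2}), and satisfies
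\begin{gather}
 \g-\m\in C([0,T],H_{s+1,\delta}),\qquad
 \g-\g(0)\in C^1([0,T],H_{s,\delta+1}),\label{eq:class}\\
 \|(\g(t)-\m,\pa_t\g(t))\|_{Z_{s,\delta}}
 \le C'\|(\h-\e,\K)\|_{Z_{s,\delta}},\qquad 0\le t\le T.\label{eq:est2}
\end{gather}
It is the only solution of (\ref{eq:red}) in the class (\ref{eq:class}) with
these data. The constants $T$ and $C'$ depend only on $s$, $\delta$, an upper
bound for $\|(\h-\e,\K)\|_{Z_{s,\delta}}$ and a positive lower bound for the
eigenvalues of $\h$.
\end{itemize}
\end{thm}

Together, (\ref{eq:est1}) and (\ref{eq:est2}) bound the solution by the norm
of the free data.

\begin{rem}[Two corrections]\label{rem:corr}
This is the main theorem of \cite{Karp}, with two changes. The statement there
omits the condition $\lambda(\bar\h)>0$, and it places $\g-\m$, rather than
$\g-\g(0)$, in $C^1([0,T],H_{s,\delta+1})$. Section \ref{sec:ex} shows that it
is false without either change. Nothing is lost: the condition on $\lambda$ is
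necessary, and by (\ref{eq:class}) the assertion about $\g-\m$ holds whenever
$\g(0)-\m\in H_{s,\delta+1}$.
\end{rem}

The proof rests on one observation. The $j$th term of the $Z_{s,\delta}$-norm
is, up to its weight, the $H^{s+1}\times H^s$ norm of the $j$th piece of the
data after the dilation $(t,x)\mapsto2^j(t,x)$, and this dilation is a
symmetry of (\ref{eq:red}). We solve one unweighted problem for each $j$. Each
solution is bounded by a fixed multiple of its own data, so the weights only
enter when these bounds are added up.

The ingredients are not new. Cutting off data and joining the solutions on
domains of dependence is the classical way to localize the Cauchy problem
\cite{CB,HE}. Smith and Tataru \cite{ST} combine it with scaling in order to
reduce to small data. Rescaling dyadic annuli is the standard route to
weighted elliptic estimates \cite{Bar}. We are not aware that these devices
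have been used to prove Theorem \ref{thm:main}.

Section \ref{sec:spaces} recalls the properties of $H_{s,\delta}$. Sections
\ref{sec:energy} and \ref{sec:unw} contain the classical unweighted theory. We
need Theorem A with uniform constants, and we prove it in that form, so that
no nonlinear hyperbolic result is quoted. The passage to weighted spaces is
Section \ref{sec:patch}, and Section \ref{sec:main} completes the proof. Greek
indices run from $0$ to $3$, and $a,b,c$ from $1$ to $3$. The symbol $\pa$
denotes the spacetime gradient, and $s>\frac32$ throughout.

\section{Weighted Sobolev spaces of fractional order}\label{sec:spaces}

Let $O_0=\{|x|<2\}$ and $O_j=\{2^{j-1}<|x|<2^{j+1}\}$ for $j\ge1$. These sets
cover $\R^3$, and $\psi_j=1$ on the $\frac12$-neighborhood of $O_j$. Fix a
partition of unity $\chi_j\in C_0^\infty(O_j)$ with
$|\pa^\alpha\chi_j|\le C_\alpha2^{-j|\alpha|}$.

\begin{prop}[Properties of $H_{\sigma,\delta}$]\label{prop:spaces}\quad
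\begin{enumerate}
\item Replacing $\psi_j$ by $\chi_j$ in (\ref{eq:norm}) gives an equivalent
norm.
\item The map $\pa_a:H_{\sigma,\delta}\to H_{\sigma-1,\delta+1}$ is bounded.
If $\sigma>\frac32$, then
$|u(x)|\le C(1+|x|)^{-\delta-3/2}\|u\|_{H_{\sigma,\delta}}$.
\item Multiplication
$H_{\sigma_1,\delta_1}\times H_{\sigma_2,\delta_2}\to H_{\sigma,\delta}$ is
bounded if $0\le\sigma\le\min(\sigma_1,\sigma_2)$,
$\sigma<\sigma_1+\sigma_2-\frac32$ and $\delta\le\delta_1+\delta_2+\frac32$.
\item Let $\sigma>\frac32$. Let $\Phi$ be smooth near a compact convex set
containing $0$, with $\Phi(0)=0$. Then
$\|\Phi(u)\|_{H_{\sigma,\delta}}\le C\|u\|_{H_{\sigma,\delta}}$ for all $u$
with values in that set.
\end{enumerate}
\end{prop}

These facts are standard \cite{Tr,Max,BK2}. The first follows from
$\chi_j=\chi_j\psi_j$ and $\psi_j=\sum_{|k-j|\le4}\psi_j\chi_k$, since
multiplication by $(\chi_j)_{2^j}$ or $(\psi_j)_{2^j}$ and dilation by
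$2^{j-k}$ are uniformly bounded on $H^\sigma$. The others are the
corresponding inequalities in $H^\sigma$, applied term by term. By 3 and 4,
for $\delta>-\frac32$ the space $\R+H_{s+1,\delta}$ is a Banach algebra in
which every function with positive infimum is invertible.

\section{Energy estimates}\label{sec:energy}

There are no weights in this section. Let $\cU$ be the open set of invertible
symmetric $4\times4$ matrices $\g$ with $\g^{00}<0$ and $(\g^{ab})$ positive
definite. Such matrices are Lorentzian. After division by $\g^{00}$, the
system (\ref{eq:red}) reads
\begin{equation}\label{eq:L}
 L_\g\g=N(\g,\pa\g),\qquad
 L_\g=\pa_t^2-A^{a\beta}(\g)\pa_a\pa_\beta,
\end{equation}
where $A^{a0}=-2\g^{a0}/\g^{00}$, $A^{ab}=-\g^{ab}/\g^{00}$ and
$N=Q/\g^{00}$. We put $w[t]=(w(t),\pa_tw(t))$. Its norm in
$H^{\sigma+1}\times H^\sigma$ is denoted by $\|w[t]\|_\sigma$, and its norm in
$H^1(B)\times L^2(B)$ by $\|w[t]\|_{0,B}$.

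\begin{lem}[Energy estimate]\label{lem:energy}
Let $\g$ be $C^1$ on $[0,T]\times\R^3$, with $\pa\g$ bounded and with values
in a compact set $\cK\subset\cU$. Suppose that $w[\cdot]$ is weakly continuous
in $H^1\times L^2$ and that $L_\g w\in L^\infty([0,T],L^2)$. Then $w[\cdot]$
is strongly continuous, and
\begin{equation}\label{eq:energy}
 \|w[t]\|_{0,B_t}\le C_0e^{C_1t}\Big(\|w[0]\|_{0,B_0}
 +\int_0^t\|L_\g w(t')\|_{L^2(B_{t'})}\,dt'\Big),
\end{equation}
both for $B_t=\R^3$ and for $B_t=B(x_0,r-ct)$ with $r>cT$. The constants $c$
and $C_0$ depend only on $\cK$, and $C_1$ only on $\cK$ and $\sup|\pa\g|$.
\end{lem}

\begin{proof}
Put
\[
 \rho=|w|^2+|\pa_tw|^2+A^{ab}\pa_aw\cdot\pa_bw,\qquad
 q^a=A^{a0}|\pa_tw|^2+2A^{ab}\pa_tw\cdot\pa_bw .
\]
Then $\rho\simeq|w|^2+|\pa w|^2$ and $|q|\le c\rho$, with constants depending
only on $\cK$. If $w$ has two bounded derivatives in $t$ with values in every
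$H^k$, then
\[
 \pa_t\rho-\pa_aq^a=2\pa_tw\cdot L_\g w+O\big((1+|\pa\g|)\rho\big).
\]
Integrate over $B_t$. The boundary term is at most
$\int_{\pa B_t}(|q|-c\rho)\le0$, so Gronwall's inequality gives
(\ref{eq:energy}).

In general $\pa_t^2w\in L^\infty([0,T],H^{-1})$, so this applies to
$J_\epsilon w$, where $J_\epsilon$ is a mollifier in $x$. Friedrichs' lemma
\cite[\S17.1]{Ho} states that, for Lipschitz $A$ and $W\in L^2$, the
commutator $[A,J_\epsilon]\pa_aW$ is bounded in $L^2$ by
$C\|\nabla A\|_{L^\infty}\|W\|_{L^2}$ and tends to $0$ in $L^2$. Hence
$L_\g J_\epsilon w\to L_\g w$ in $L^1([0,T],L^2)$. By (\ref{eq:energy}) for
$J_\epsilon w-J_{\epsilon'}w$, the convergence $J_\epsilon w[t]\to w[t]$ in
$H^1\times L^2$ is uniform in $t$. Both assertions follow.
\end{proof}

By a \emph{solution} of (\ref{eq:L}) we mean one which has values in $\cU$ and
belongs to $C([0,T],H^{s+1}_\loc)\cap C^1([0,T],H^s_\loc)$. Since
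$H^s\subset C^0$ and $H^{s-1}\subset L^3$, every solution satisfies
\begin{equation}\label{eq:reg}
 \g\in C^1,\qquad \pa^2\g\in C([0,T],L^3_\loc).
\end{equation}
For $\pa_t^2\g$ this is read off from the equation.

\begin{cor}[Finite speed of propagation]\label{cor:speed}
Let $\g$ and $B_t=B(x_0,r-ct)$ be as in Lemma \ref{lem:energy}.
\begin{itemize}
\item[\rm(a)] Let $w\in C([0,T],H^1_\loc)\cap C^1([0,T],L^2_\loc)$ satisfy
$|L_\g w|\le b|w|+b'|\pa w|$, with $b\in L^\infty([0,T],L^3_\loc)$ and $b'$
locally bounded. If $w[0]=0$ on $B_0$, then $w(t)=0$ on $B_t$ for $t\le T$.
\item[\rm(b)] If $\g$ and $\tilde\g$ are solutions and $\g[0]=\tilde\g[0]$ on
$B_0$, then $\g(t)=\tilde\g(t)$ on $B_t$ for $t\le T$.
\end{itemize}
\end{cor}

\begin{proof}
(a) The embedding $H^1(B_t)\subset L^6(B_t)$ is uniform in $t$, so H\"older's
inequality gives $\|L_\g w\|_{L^2(B_t)}\le C\|w[t]\|_{0,B_t}$. Apply
(\ref{eq:energy}) to $w$ times a cutoff equal to $1$ on $B_0$, and use
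Gronwall's inequality.

(b) The difference $w=\g-\tilde\g$ satisfies
\begin{equation}\label{eq:diff}
 L_\g w=\big(A^{a\beta}(\g)-A^{a\beta}(\tilde\g)\big)\pa_a\pa_\beta\tilde\g
 +N(\g,\pa\g)-N(\tilde\g,\pa\tilde\g).
\end{equation}
On compact sets the right hand side is
$O\big((1+|\pa^2\tilde\g|)|w|+|\pa w|\big)$. By (\ref{eq:reg}), part (a)
applies.
\end{proof}

We also need an elementary case of the Kato--Ponce estimate \cite{KP}. Let
$\Lambda=(1-\Delta)^{1/2}$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{lem}[Commutator estimate]\label{lem:comm}
$\|[\Lambda^s,A]\pa_aW\|_{L^2}\le C\|A\|_{H^{s+1}}\|W\|_{H^s}$.
\end{lem}

\begin{proof}
We have
\[
 \big|\langle\xi\rangle^s-\langle\eta\rangle^s\big|\,|\eta|\le
 C\big(|\xi-\eta|\langle\eta\rangle^s+\langle\xi-\eta\rangle^{s+1}\big).
\]
This follows from the mean value theorem if $|\xi-\eta|\le|\eta|$, and from
$\langle\xi\rangle,\langle\eta\rangle\le2\langle\xi-\eta\rangle$ otherwise.
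Take Fourier transforms and use Young's inequality. The commutator is then
bounded by a multiple of
$\|\widehat{\nabla A}\|_{L^1}\|W\|_{H^s}+\|A\|_{H^{s+1}}\|\widehat W\|_{L^1}$.
Finally, $\|\widehat W\|_{L^1}\le C\|W\|_{H^s}$ for $s>\frac32$, and likewise
for $\nabla A$.
\end{proof}

\section{Local existence for the reduced equations}

\subsection{Existence in $H^s$}\label{sec:unw}

The next proposition is Theorem A with uniform constants. Its proof is the
usual iteration \cite{Maj}.

\begin{prop}[Unweighted existence]\label{prop:unw}
Given a compact set $\cK_0\subset\cU$ and $R>0$, there are $\tau,C>0$ and a
compact set $\cK\subset\cU$ with the following property. Suppose that
$a=\|(f,p)\|_{H^{s+1}\times H^s}\le R$ and that $\m+f$ has values in $\cK_0$.
Then (\ref{eq:L}) has a solution $\g=\m+u$ with values in $\cK$ such that
\[
 u[0]=(f,p),\qquad u[\cdot]\in C([0,\tau],H^{s+1}\times H^s),\qquad
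 \|u[t]\|_s\le Ca .
\]
\end{prop}

\begin{proof}
Let $\cK$ be the closed $2\eta$-neighborhood of $\cK_0$, with $\eta>0$ so
small that $\cK\subset\cU$. Take $C_0$ from Lemma \ref{lem:energy}. Below, $M$
denotes constants which depend only on $s$, $\cK$ and $R$. Suppose that
$\g=\m+u$ satisfies
\begin{equation}\label{eq:ind}
 \g(t,x)\in\cK,\qquad \|u[t]\|_s\le2C_0a\qquad(0\le t\le\tau).
\end{equation}
Then $|\pa\g|\le M$. The product and composition estimates in Sobolev spaces
give $\|A^{a\beta}(\g)-A^{a\beta}(\m)\|_{H^{s+1}}\le M$. Together with Lemma
\ref{lem:comm}, they also give
\begin{equation}\label{eq:two}
 \|N(\g,\pa\g)\|_{H^s}\le Ma,\qquad
 \|[L_\g,\Lambda^s]w(t)\|_{L^2}\le M\|w[t]\|_s .
\end{equation}

Let $(f^k,p^k)$ be the Fourier truncation of $(f,p)$ to $|\xi|\le2^{k+k_0}$,
where $k_0\geq0$ is so large that $|f^k-f|\le\eta$ for all $k\ge0$. Put
$u^0=0$ and $\g^k=\m+u^k$, and define $u^{k+1}$ by
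\[
 L_{\g^k}u^{k+1}=N(\g^k,\pa\g^k),\qquad u^{k+1}[0]=(f^k,p^k).
\]
As long as $\g^k$ has values in $\cK$, this is a linear wave equation whose
coefficients have bounded derivatives of all orders. Its data and source lie
in every $H^\sigma$. So it has a solution which is smooth in $t$ with values
in every $H^\sigma$ \cite[\S23.2]{Ho}.

\emph{Boundedness.} The function $u^0$ satisfies (\ref{eq:ind}), because $f$
vanishes at infinity and so $\m\in\cK_0$. Suppose that $u^k$ does, and let
$y=\sup_t\|u^{k+1}[t]\|_s$. Lemma \ref{lem:energy} for $\Lambda^su^{k+1}$ and
(\ref{eq:two}) give
\[
 y\le C_0e^{M\tau}\big(a+M\tau(a+y)\big).
\]
For small $\tau=\tau(s,\cK_0,R)$ it follows that $y\le2C_0a$, and then that
$|u^{k+1}(t)-f^k|\le M\tau\le\eta$. Thus (\ref{eq:ind}) holds for all $k$.

\emph{Convergence.} Let $d_k=\sup_t\|(u^{k+1}-u^k)[t]\|_0$. For $k\geq1$, the
function $L_{\g^k}(u^{k+1}-u^k)$ equals the right hand side of (\ref{eq:diff})
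with $\g=\g^k$ and $\tilde\g=\g^{k-1}$, except that the second derivatives are
those of $u^k$. These are bounded by $M$ in $L^3$, and $H^1\subset L^6$. Hence
$\|L_{\g^k}(u^{k+1}-u^k)\|_{L^2}\le Md_{k-1}$. After shrinking $\tau$, Lemma
\ref{lem:energy} gives $d_k\le M2^{-k}+\frac12d_{k-1}$, so $\sum d_k<\infty$.
By interpolation, $u^k[\cdot]$ converges in
$C([0,\tau],H^{\sigma+1}\times H^\sigma)$ for every $\sigma<s$. The limit
$\g=\m+u$ satisfies (\ref{eq:L}) and (\ref{eq:ind}), and $u[\cdot]$ is weakly
continuous in $H^{s+1}\times H^s$. By (\ref{eq:two}),
$L_\g\Lambda^su\in L^\infty([0,\tau],L^2)$. So $u[\cdot]$ is strongly
continuous, by Lemma \ref{lem:energy}.
\end{proof}

\subsection{Existence in $H_{s,\delta}$}\label{sec:patch}

\begin{thm}[Weighted existence]\label{thm:w}
Let $\delta\ge-\frac32$ and $\|(f,p)\|_{Z_{s,\delta}}\le R$. Suppose that
$\m+f=\diag(-1,\h)$ with $\h\ge\mu\e$, $0<\mu\le1$. Then there are $T,C>0$,
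depending only on $s,\delta,R,\mu$, and a unique solution $\g=\m+u$ of
(\ref{eq:L}) on $[0,T]\times\R^3$ with $u[0]=(f,p)$. It satisfies
\[
 u[\cdot]\in C([0,T],Z_{s,\delta}),\qquad
 \|u[t]\|_{Z_{s,\delta}}\le C\|(f,p)\|_{Z_{s,\delta}} .
\]
Moreover, $\g$ has values in a compact subset of $\cU$, and $\pa\g$ is
bounded.
\end{thm}

\begin{proof}
\emph{Step 1: the pieces.} Let
\[
 D_j=\big((\psi_jf)_{2^j},\,2^j(\psi_jp)_{2^j}\big),\qquad
 a_j=\|D_j\|_{H^{s+1}\times H^s}.
\]
By the definition of the norm,
\begin{equation}\label{eq:sum}
 \sum_{j\ge0}2^{(3+2\delta)j}a_j^2=\|(f,p)\|_{Z_{s,\delta}}^2 .
\end{equation}
Since $3+2\delta\ge0$, we have $a_j\le R$ for all $j$. Since $0\le\psi_j\le1$,
every $\m+\psi_jf$ has values in the compact convex set
\[
 \cK_0=\{\diag(-1,\h'):\ \mu\e\le\h'\le(1+CR)\e\}\subset\cU .
\]
Proposition \ref{prop:unw} gives solutions $\m+v_j$, on one interval
$[0,\tau]$ and with values in one compact set $\cK$, such that
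\begin{equation}\label{eq:vj}
 v_j[0]=D_j,\qquad \|v_j[t]\|_s\le Ca_j .
\end{equation}

\emph{Step 2: patching.} Put $u_j(t,x)=v_j(2^{-j}t,2^{-j}x)$ for
$0\le t\le2^j\tau$. Each term of (\ref{eq:L}) contains exactly two
derivatives, so $\m+u_j$ is again a solution. It has values in $\cK$, it
satisfies $|\pa u_j|\le CR$, and $u_j[0]=(\psi_jf,\psi_jp)$.

Let $c$ be the speed which Lemma \ref{lem:energy} assigns to $\cK$, and let
$T=\min(\tau,1/(4c))$. If $x_0\in O_j\cap O_k$, then $u_j[0]=(f,p)=u_k[0]$ on
$B(x_0,\frac12)$. By Corollary \ref{cor:speed}(b), $u_j(t,x_0)=u_k(t,x_0)$ for
$t\le T$. We may therefore define
\[
 u=u_j\quad\text{on }[0,T]\times O_j .
\]
Then $\g=\m+u$ is a solution with $u[0]=(f,p)$. It has values in $\cK$, and
$\pa\g$ is bounded. It is unique by Corollary \ref{cor:speed}(b) with $r$
arbitrarily large.

\emph{Step 3: summation.} Since $\chi_ju=\chi_ju_j$, we have
\begin{equation}\label{eq:key}
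 \big((\chi_ju(t))_{2^j},\,2^j(\chi_j\pa_tu(t))_{2^j}\big)
 =(\chi_j)_{2^j}\,v_j[2^{-j}t].
\end{equation}
The right hand side is continuous in $t$ with values in $H^{s+1}\times H^s$.
By (\ref{eq:vj}), its norm is at most $Ca_j$. Proposition
\ref{prop:spaces}(1) and (\ref{eq:sum}) now give
\[
 \|u[t]\|_{Z_{s,\delta}}^2\le C\sum_{j\ge0}2^{(3+2\delta)j}a_j^2
 =C\|(f,p)\|_{Z_{s,\delta}}^2 .
\]
Each term of the corresponding series for $\|u[t]-u[t']\|^2_{Z_{s,\delta}}$
tends to zero as $t'\to t$ and is at most $C2^{(3+2\delta)j}a_j^2$. So
$u[\cdot]$ is continuous, by dominated convergence.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{The constraint equations}

By Theorem B(a), there is exactly one $W\in H_{s+1,\delta}$ for which
$S=\bar\K^\circ+\mathbb{L}W$ is divergence-free. By Theorem B(b), the second
equation in (\ref{eq:lich}) is then solvable exactly when $\lambda(\bar\h)>0$.
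Proposition \ref{prop:spaces} shows that the data (\ref{eq:conf}) satisfy
$(\h-\e,\K)\in Z_{s,\delta}$.

For uniqueness and continuity we use conformal covariance and the implicit
function theorem, as Maxwell does on compact manifolds \cite{Max2}. If
$\mathcal{N}(\varphi)=0$, then $R(\h)=|\K|_\h^2$, and for $\theta>0$
\begin{equation}\label{eq:cov}
 \mathcal{N}(\theta\varphi)=\varphi^5\Big(-8\Delta_\h
 +|\K|_\h^2\sum_{i=0}^7\theta^{-i}\Big)(\theta-1).
\end{equation}
By Theorem B(a) for the metric $\h$, the operator in parentheses is
invertible. So $\varphi$ is unique. Differentiating (\ref{eq:cov}) at
$\theta=1$ shows in the same way that
$\mathcal{N}'(\varphi):H_{s+1,\delta}\to H_{s-1,\delta+2}$ is an isomorphism.

The expressions $\bar\K^\circ$, $\mathbb{L}W$, $\dv_{\bar\h}S$ and
$\mathcal{N}(\varphi)$ are built from derivatives, products, and inverses in
the Banach algebra $\R+H_{s+1,\delta}$. By Proposition \ref{prop:spaces} they
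are smooth functions of their arguments. The implicit function theorem,
applied first to $W$ and then to $\varphi$, shows that the map
\[
 (\bar\h-\e,\bar\K)\longmapsto(\h-\e,\K)
\]
is defined and smooth on an open subset of $Z_{s,\delta}$. It sends $0$ to
$0$. Hence (\ref{eq:est1}) holds near $0$ by the mean value inequality, and
near every other point by continuity. This proves (i).

\subsection{The evolution equations}

Let $(\m+f,p)$ be the data given by (\ref{eq:data}) and (\ref{eq:data2}). By
Proposition \ref{prop:spaces},
$\|(f,p)\|_{Z_{s,\delta}}\le C\|(\h-\e,\K)\|_{Z_{s,\delta}}$. Theorem
\ref{thm:w} gives a solution $\g$ of (\ref{eq:red}) which satisfies
(\ref{eq:est2}). It also satisfies (\ref{eq:class}), because
$\g(t)-\g(0)=\int_0^t\pa_t\g\,dt'$.

Theorem \ref{thm:w} gives uniqueness among metrics with values in $\cU$. Any
other metric in the class (\ref{eq:class}) is continuous in $t$ with values in
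$L^\infty$. So it stays in $\cU$ for a short time after any time up to which
it agrees with $\g$. Thus the set of such times is open and closed in $[0,T]$,
and uniqueness holds in the whole class.

It remains to show that $F=0$. This is the classical argument \cite{CB,HE},
which we check at the present regularity. By (\ref{eq:reg}), $F$ is continuous
and $\pa F\in C([0,T],L^3_\loc)$. By (\ref{eq:ric}) and (\ref{eq:red}), the
Einstein tensor of $\g$ is given by
\begin{equation}\label{eq:G}
 2G_{\alpha\beta}=\pa_\alpha F_\beta+\pa_\beta F_\alpha
 -\g_{\alpha\beta}\g^{\mu\nu}\pa_\mu F_\nu .
\end{equation}
At $t=0$ we have $F=0$ by (\ref{eq:data2}), so (\ref{eq:G}) reduces to
$2G_{0\beta}=\pa_tF_\beta$. The Gauss and Codazzi equations are algebraic
identities in $\g,\pa\g,\pa^2\g$, so they hold almost everywhere at $t=0$.
They turn (\ref{eq:con}) into $G_{0\beta}=0$. Hence $F[0]=0$.

The Bianchi identity $\nabla^\alpha G_{\alpha\beta}=0$ holds in the sense of
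distributions on $(0,T)\times\R^3$. Indeed, by (\ref{eq:reg}) the spacetime
mollifications of $\g$ converge locally in $C^1$, and their Einstein tensors
converge locally in $L^3$. Insert (\ref{eq:G}) into this identity. The second
derivatives of $F$ which come from the last two terms cancel, leaving
\[
 \g^{\mu\nu}\pa_\mu\pa_\nu F_\beta=O(|\pa\g|\,|\pa F|).
\]
Corollary \ref{cor:speed}(a) gives $F=0$, and then (\ref{eq:ric}) gives
$\mathbf{R}_{\alpha\beta}=0$. This completes the proof of Theorem
\ref{thm:main}. \qed

\begin{rem}
Other customary choices of $Q$ differ from ours by terms which vanish with
$F$. Our metric solves those versions of (\ref{eq:red}) as well, and the proof
of uniqueness does not depend on the choice.
\end{rem}

\subsection{The two corrections are necessary}\label{sec:ex}

First, there are free data with $\lambda(\bar\h)<0$. In coordinates $(x,y,z)$,
let $\bar\h$ be smooth, Euclidean outside a compact set, and equal to
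$e^{2z}dx^2+e^{-2z}dy^2+dz^2$ on the box $|x|,|y|\le\ell'$, $|z|\le\ell$. On
this box $R(\bar\h)=-2$ and the volume form is Euclidean. Take
$\zeta=\zeta_0(x/\ell',y/\ell',z/\ell)$ with a fixed nonzero
$\zeta_0\in C_0^\infty((-1,1)^3)$. Then
\[
 \int\left(8|\nabla\zeta|^2_{\bar\h}+R(\bar\h)\zeta^2\right)dV_{\bar\h}
 \le\Big(C(e^{\ell}/\ell')^2+C\ell^{-2}-2\Big)\int\zeta^2\,dV_{\bar\h},
\]
which is negative if first $\ell$ and then $\ell'$ is large. By Theorem B(b),
the free data $(\bar\h,0)$ have no conformally equivalent solution of the
constraints.

Second, let $\bar\h=\e$, and let $\bar\K\ne0$ be trace-free and
divergence-free. Then $\varphi-1$ is superharmonic, tends to zero at infinity,
and is not identically zero. Hence $\varphi-1\ge\kappa/|x|$ for large $|x|$,
with $\kappa>0$. For $\delta>-\frac32$ the function $(1+|x|)^{\delta+1}/|x|$
is not square integrable at infinity. So $\g(0)-\m\notin H_{s,\delta+1}$.

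\end{document}
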